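# A short proof of the mesoscopic central limit theorem for the circular β-ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Lambert's mesoscopic central limit theorem for the circular β-ensemble, for every β > 0 and with convergence of the Laplace transform. The proof uses one integration-by-parts identity twice. It needs no rigidity estimate, Selberg-type integral, matrix model or Jack polynomial. It covers every scale $1/L$ with $L=o(N)$, with error $O(L/N)$.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\beta>0$. The circular β-ensemble is the random point $(\theta_1,\dots,\theta_N)\in\mathbb T^N$ with density
$$\rho\ \propto\ \prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta .$$
For a real function $f$ on $\mathbb T$, put
$$\hat f_k=\int_{\mathbb T} f(x)e^{-ikx}\frac{dx}{2\pi},\qquad X(f)=\sum_{j=1}^N f(\theta_j)-N\hat f_0,\qquad \sigma^2(f)=2\sum_{k\ge1}k|\hat f_k|^2 .$$
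For a real, compactly supported function $w$ on $\mathbb R$ and large $L$, let $w_L$ be the function on $\mathbb T$ equal to $w(L\theta)$ for $\theta\in[-\pi,\pi)$. Put
$$\hat w(\xi)=\int_{\mathbb R}w(x)e^{-ix\xi}\frac{dx}{2\pi},\qquad \|w\|_{H^{1/2}}^2=2\int_0^\infty \xi\,|\hat w(\xi)|^2\,d\xi .$$

The main theorem of Lambert [L, Theorem 1.1] states that
$$\mathbb E\,e^{X(w_L)}\longrightarrow \exp\big(\beta^{-1}\|w\|_{H^{1/2}}^2\big)\qquad(N\to\infty) \tag{1}$$
for every $\beta>0$, provided $w\in C_c^{3+\alpha}(\mathbb R)$ for some $\alpha>0$, $L\to\infty$, and $L(\log N)^3/N\to0$.

### Results

**Theorem 1.** Let $\beta,A>0$ and $N,L\ge1$. Let $f\in C^3(\mathbb T)$ be real and supported in an arc (possibly the whole circle) of length at most $A/L$. Suppose that $|f^{(r)}|\le AL^r$ for $0\le r\le3$. Then
$$\Big|\log\mathbb E\,e^{X(f)}-\beta^{-1}\sigma^2(f)\Big|\le C\,\frac LN,$$
where $C$ depends only on $\beta$ and $A$.

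**Corollary 2.** The limit (1) holds for every $\beta>0$ and $w\in C_c^3(\mathbb R)$, whenever $L\to\infty$ and $L/N\to0$.

*Proof.* Theorem 1 applies to $f=w_L$, with $A$ depending only on $w$. The $k$-th Fourier coefficient of $w_L$ is $L^{-1}\hat w(k/L)$, so
$$\sigma^2(w_L)=\frac2L\sum_{k\ge1}\frac kL\,\Big|\hat w\Big(\frac kL\Big)\Big|^2 .$$
These Riemann sums converge to $\|w\|^2_{H^{1/2}}$, because $\hat w$ is continuous and $O(|\xi|^{-3})$. ∎

Corollary 2 contains Lambert's theorem. Applied to $tw$ for all real $t$, it shows that $X(w_L)$ converges to $\mathcal N(0,\frac2\beta\|w\|_{H^{1/2}}^2)$ in law and in moments.

Section 2 is the whole proof of Theorem 1. Section 3, which is not needed for it, lowers the regularity in Corollary 2 to $C_c^{1+\alpha}$ and recovers the other two central limit theorems of [L].

### Previous work

The global case $L=1$ is due to Johansson [J1]. The mesoscopic central limit theorem for $\beta=2$ is due to Soshnikov [S].

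Lambert's proof of (1) follows Johansson's loop equation method [J2]. It controls the error term in four stages:

1. an exact Selberg-type formula for exponential moments of the argument of the characteristic polynomial;
2. a large deviation bound for the maximum of the counting function;
3. a transfer of this rigidity bound to tilted measures;
4. pointwise estimates for the Hilbert transform of $w_L$, and a bound on an associated singular double integral.

For $\beta\le2$, Gorbunov [G], building on Jiang and Matsumoto [JM], obtained all mesoscopic scales and the rate $L/N$ for test functions in $H^1$. In that range of $\beta$, his result is stronger than Theorem 1. His proof rests on the orthogonality, the norm formula and the Cauchy identity for Jack polynomials. It uses an inequality between norms that fails for $\beta>2$.

On the real line, mesoscopic central limit theorems for general $\beta$ were proved by Bekerman and Lodhia [BL] and by Peilen [P]. Bourgade, Mody and Pain [BMP] showed that loop equations give optimal moment bounds for the Stieltjes transform. This idea is developed further in [DLP] and [BSZ].

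### What is new

The main contribution is the proof, which removes all four stages above and uses no result from random matrix theory.

The loop equation in Step 1 is classical; see [WF] for loop equations on the circle. The differential equation in Step 4 is Johansson's [J2]. Step 2 is a circular analogue of the local law of [BMP], and the route from a local law to a central limit theorem is also that of [BMP, DLP]. Two devices make this route short here.

- The loop equation contains the product $G(N+G)$, where $G$ is the centred Cauchy transform of the points. Positivity of the Poisson kernel lets us divide by $N+G$ inside the test function. This bounds all moments of $G$ in a few lines, with no a priori estimate and no stability analysis of a quadratic equation.
- A Gamma integral, replacing the Helffer–Sjöstrand formula, writes a test function as a superposition of Cauchy kernels. The quadratic error term becomes an average of $G^2$, so there is no singular integral to estimate.

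For general $\beta>2$, I have not found the full range $L=o(N)$ or the rate $L/N$ in the literature on the circular ensemble.

## 2. Proof of Theorem 1

Put $a=2/\beta$ and $\partial_j=\partial/\partial\theta_j$. For a random variable $Y$, write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. Norms $\|\cdot\|_{L^p}$ of functions on $\mathbb T$ refer to the measure $dx/2\pi$. Constants $C$ depend only on $\beta$ and $A$.

### Step 1. The loop equation

For $x\in\mathbb T$ and $y>0$, set $q=e^{i(\theta-x)-y}$ and
$$v(\theta)=v_{x,y}(\theta)=\frac q{1-q}=\sum_{k\ge1}e^{ik(\theta-x)-ky},\qquad G=G(x,y)=\sum_{j=1}^N v(\theta_j).$$
Write $q_j,v_j,v_j'$ for the values of $q,v,v'$ at $\theta_j$. Then
$$v'=\frac{iq}{(1-q)^2}=iv(1+v),\qquad |v|\le\frac1{e^y-1}\le\frac1y,\qquad |v'|\le\frac1{4\sinh^2(y/2)}\le\frac1{y^2}. \tag{2}$$

**Lemma 3.** For every complex-valued $\Phi\in C^1(\mathbb T^N)$,
$$\mathbb E\Big[\Phi\Big(G(N+G)+i(1-a)\sum_j v_j'\Big)\Big]=ia\,\mathbb E\Big[\sum_j v_j\,\partial_j\Phi\Big]. \tag{3}$$

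*Proof.* Since $\beta>0$, the density $\rho$ is absolutely continuous in each variable, and its derivative
$$\partial_j\rho=\frac\rho a\sum_{k\ne j}\cot\frac{\theta_j-\theta_k}2$$
is integrable. Hence $\sum_j\int_{\mathbb T^N}\partial_j(v_j\Phi\rho)=0$, which reads
$$\mathbb E\Big[\sum_j v_j\partial_j\Phi+\Phi\sum_j v_j'+\frac\Phi a\sum_{j<k}(v_j-v_k)\cot\frac{\theta_j-\theta_k}2\Big]=0 .$$
Now
$$(v_j-v_k)\cot\frac{\theta_j-\theta_k}2=\frac{q_j-q_k}{(1-q_j)(1-q_k)}\cdot i\,\frac{q_j+q_k}{q_j-q_k}=i\big[v_j(1+v_k)+v_k(1+v_j)\big].$$
By (2), the sum of this over $j<k$ is $iG(N+G)-\sum_jv_j'$. Substitute, and multiply by $-ia$. ∎

### Step 2. Moments of $G$

**Lemma 4.** For all $N$, $x$, $y$ and every even integer $p\ge2$,
$$\|G(x,y)\|_p\le\frac{|1-a|+\sqrt{ap}}{y}.$$
Consequently $\|G(x,y)\|_p\le C\sqrt p/y$ for all real $p\ge1$.

*Proof.* The function $1+2\operatorname{Re}v$ is the Poisson kernel:
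$$1+2\operatorname{Re}v=\frac{1-|q|^2}{|1-q|^2}=2\sinh (y)\,|v'| .$$
Summing over the points gives $N+2\operatorname{Re}G\ge2y\sum_j|v_j'|>0$. Since $|N+G|^2-|G|^2=N(N+2\operatorname{Re}G)$, every configuration satisfies
$$|G|<|N+G|,\qquad \sum_j|v_j'|\le\frac{|N+G|}{y}. \tag{4}$$

Apply (3) to the smooth function
$$\Phi=\frac{\overline G\,|G|^{p-2}}{N+G}.$$
Then $\Phi\,G(N+G)=|G|^p$. The numerator of $\Phi$ is a monomial of degree $p-1$ in $G$ and $\overline G$. So the product rule and the first inequality in (4) give
$$|\partial_j\Phi|\le p\,|G|^{p-2}\frac{|v_j'|}{|N+G|}.$$
Using $|v_j|\le1/y$ and the second inequality in (4), we obtain from (3)
$$\mathbb E|G|^p\le\frac{|1-a|}{y}\,\mathbb E|G|^{p-1}+\frac{ap}{y^2}\,\mathbb E|G|^{p-2}.$$
By Hölder's inequality, the finite number $s=y\|G\|_p$ satisfies $s^2\le|1-a|s+ap$. Hence $s\le|1-a|+\sqrt{ap}$. For real $p\geq1$, round up to an even integer. ∎

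### Step 3. From $G$ to test functions

For $h\in C^2(\mathbb T)$, put
$$h_+(\theta)=\sum_{k\ge1}\hat h_ke^{ik\theta},\qquad S(h)=\sum_jh_+(\theta_j).$$
If $h$ is real, then $X(h)=2\operatorname{Re}S(h)$.

Let $L\ge1$ and $D=L-i\frac d{dx}$. For $m\in\{1,2,3\}$ and $h\in C^m(\mathbb T)$, define a finite complex measure on $\mathbb T\times(0,\infty)$ by
$$d\nu_{h,m}=D^mh(x)\,\frac{y^{m-1}e^{-Ly}}{(m-1)!}\,\frac{dx}{2\pi}\,dy .$$
Integrating in $y$ and expanding $D^m$ gives
$$\int y^{1-m}\,d|\nu_{h,m}|\le\frac{\|D^mh\|_{L^1}}L\le3\sum_{r=0}^mL^{m-1-r}\|h^{(r)}\|_{L^1}. \tag{5}$$

**Lemma 5.** For $m\in\{2,3\}$ and $h\in C^m(\mathbb T)$,
$$h_+(\theta)=\int v_{x,y}(\theta)\,d\nu_{h,m}(x,y). \tag{6}$$
Moreover, for all $h\in C^2(\mathbb T)$ and $p,L\ge1$,
$$\|S(h)\|_p\le C\sqrt p\,\sum_{r=0}^2L^{1-r}\|h^{(r)}\|_{L^1}. \tag{7}$$

*Proof.* The integral in (6) converges absolutely because $|v|\le1/y$. The operator $D$ multiplies the $k$-th Fourier coefficient by $L+k$. Integrating first in $x$, the right side of (6) is therefore
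$$\sum_{k\ge1}\hat h_ke^{ik\theta}\int_0^\infty(L+k)^m\frac{y^{m-1}e^{-(L+k)y}}{(m-1)!}\,dy .$$
Each of these integrals equals $1$, and $\sum|\hat h_k|<\infty$ justifies exchanging sum and integral. This proves (6).

In particular $S(h)=\int G\,d\nu_{h,2}$. Minkowski's inequality, Lemma 4 and (5) now give (7). ∎

### Step 4. The Laplace transform

Let $f$ be as in Theorem 1. Write
$$X=X(f),\qquad \sigma^2=\sigma^2(f),\qquad \nu=\nu_{f,3},\qquad M(t)=\mathbb Ee^{tX}.$$
Let $g=2\operatorname{Re}(if_+)$, so that $\hat g_k=i\operatorname{sgn}(k)\hat f_k$. Since $f'''\in L^2$, we have $\sum k^2|\hat f_k|<\infty$, and so $g\in C^2$. By Parseval's identity, $gf'$ has mean $\sum_k|k||\hat f_k|^2=\sigma^2$.

Apply (3) to $\Phi=e^{tX}$, for which $\partial_j\Phi=tf'(\theta_j)\Phi$, and integrate against $\nu$. By (6),
$$\int v\,d\nu=f_+,\qquad \int v'\,d\nu=(f')_+ .$$
Differentiation under the integral and Fubini's theorem are justified by (2), since $y^{-1}+y^{-2}$ is $|\nu|$-integrable. With $Q=\int G^2\,d\nu$, we get
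$$\mathbb E\Big[e^{tX}\big(NS(f)+Q+i(1-a)S(f')\big)\Big]=at\,\mathbb E\Big[e^{tX}\sum_j if_+(\theta_j)f'(\theta_j)\Big].$$
Take twice the real part, use $\sum_j(gf')(\theta_j)=N\sigma^2+X(gf')$, and divide by $N$:
$$M'(t)-at\sigma^2M(t)=\frac1N\,\mathbb E\big[e^{tX}R_t\big], \tag{8}$$
where
$$R_t=at\,X(gf')-2\operatorname{Re}\big(Q+i(1-a)S(f')\big).$$

It remains to bound the right side of (8) for $0\le t\le1$. The hypotheses on $f$ give
$$\|f^{(r)}\|_{L^1}\le CL^{r-1},\qquad \|f^{(r)}\|_{L^2}\le CL^{r-1/2}\qquad(0\le r\le3).$$
For $r\le2$, Parseval's identity gives $\|g^{(r)}\|_{L^2}\le\|f^{(r)}\|_{L^2}$. The Leibniz rule and Cauchy–Schwarz then give
$$\|(gf')^{(r)}\|_{L^1}\le CL^r\qquad(0\le r\le2).$$
In particular $\sigma^2\le C$. Applying (7) to $f$, $f'$ and $gf'$, we find
$$\|X\|_p\le C\sqrt p,\qquad \|S(f')\|_2\le CL,\qquad \|X(gf')\|_2\le CL .$$
By Minkowski's inequality, Lemma 4 and (5),
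$$\|Q\|_2\le\int\|G\|_4^2\,d|\nu|\le C\int y^{-2}\,d|\nu|\le CL .$$
Thus $\|R_t\|_2\le CL$. Also
$$\mathbb Ee^{2|X|}\le1+\sum_{p\ge1}\frac{(2C\sqrt p)^p}{p!}, \tag{9}$$
and this is a finite constant. By Cauchy–Schwarz, the right side of (8) is at most $CL/N$ in absolute value.

Multiply (8) by $e^{-at^2\sigma^2/2}$ and integrate over $[0,1]$. Since $M(0)=1$ and $\sigma^2\le C$, this gives
$$\big|M(1)-e^{\sigma^2/\beta}\big|\le CL/N .$$
Finally, $\mathbb EX=0$ by rotation invariance, so $M(1)\ge1$ by Jensen's inequality. The logarithm is $1$-Lipschitz on $[1,\infty)$, and Theorem 1 follows. ∎

## 3. Complements

### Less regular test functions

**Proposition 6.** Corollary 2 holds for every $w\in C_c^{1+\alpha}(\mathbb R)$ with $0<\alpha<1$.

*Proof.* Here constants may also depend on $w$ and $\alpha$. Fix a smooth, even, compactly supported probability density $\chi$. For $n\ge0$, let $u_n=w*2^n\chi(2^n\,\cdot)$. These smooth functions are supported in a common interval and converge uniformly to $w$.

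We have $u_{n+1}-u_n=w*2^n\psi(2^n\,\cdot)$, where $\psi=2\chi(2\,\cdot)-\chi$. The functions $\psi,\psi',\psi''$ integrate to zero against affine functions. Taylor's formula therefore gives
$$|(u_{n+1}-u_n)^{(r)}|\le C2^{n(r-1-\alpha)}\qquad(0\le r\le2).$$
Apply (7) to $h=(u_{n+1}-u_n)_L$, with the free parameter in (7) equal to $2^nL$. This gives $\|X(h)\|_p\le C\sqrt p\,2^{-n\alpha}$. Summing,
$$\|X(w_L)-X((u_n)_L)\|_p\le C\sqrt p\,2^{-n\alpha},$$
uniformly in $N$ and in large $L$.

Also $\|X((u_0)_L)\|_p\le C\sqrt p$ by (7). So the bound (9) holds uniformly for $X(w_L)$ and all the $X((u_n)_L)$. From $|e^s-e^{s'}|\le|s-s'|(e^s+e^{s'})$ and Cauchy–Schwarz,
$$\big|\mathbb Ee^{X(w_L)}-\mathbb Ee^{X((u_n)_L)}\big|\le C2^{-n\alpha}.$$
Apply Corollary 2 to $u_n$ and then let $n\to\infty$. Since $|\hat u_n|\le|\hat w|$ and $w\in H^1(\mathbb R)$, dominated convergence gives $\|u_n\|_{H^{1/2}}\to\|w\|_{H^{1/2}}$. ∎

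### The global theorem

For a fixed $f\in C^3(\mathbb T)$, Theorem 1 with $L=1$ gives the error $O(1/N)$. The error in [L, Theorem 1.2] is $O((\log N)^2/N)$, but that theorem also allows $f$ to depend on $N$, provided $\|f'\|_{L^1}$ stays fixed. This uniform version follows from (8) as well.

**Proposition 7.** Let $f\in C^3(\mathbb T)$ be real with $\|f'\|_{L^1}\le A$, and put $B=1+\|f'''\|_{L^2}$. For $N\ge2$,
$$\big|\log\mathbb Ee^{X(f)}-\beta^{-1}\sigma^2(f)\big|\le C(\beta,A)\,B\,\frac{(\log N)^2}N .$$

*Proof.* We may assume $\hat f_0=0$, so that $|f|\le C$. By Parseval and Hölder, $\|f^{(r)}\|_{L^2}\le CB^{r/3}$ for $0\le r\le3$. If $B>N^2$, the claim follows from $0\le\log M(1)\le CN$ and $\sigma^2\le CB^{1/3}$. So assume $B\le N^2$.

Identity (8) holds for every real $f\in C^3(\mathbb T)$; we use it with $L=1$. Now $\|(gf')^{(r)}\|_{L^1}\le CB$ for $r\le2$. As in Step 4, Lemma 4, (5) and (7) give $\|R_t\|_p\le CpB$ for all $p\ge1$ and $0\le t\le1$.

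Let $\varepsilon=N^{-3}$, and let $f^\varepsilon$ have Fourier coefficients $e^{-\varepsilon(1+|k|)}\hat f_k$. Then
$$|f-f^\varepsilon|\le\varepsilon\sum_k(1+|k|)|\hat f_k|\le C\varepsilon B\le C/N .$$
The computation in Lemma 5 gives $S(f^\varepsilon)=\int_{y>\varepsilon}G\,d\nu_{f,1}$. Since $\|Df\|_{L^1}\le C$, Lemma 4 yields
$$\|X\|_p\le C+C\sqrt p\int_\varepsilon^\infty e^{-y}\frac{dy}y\le C\sqrt p\,\log N .$$
Expanding the exponential, we get $\mathbb Ee^{X^2/K}\le2$ when $K$ is a large enough constant multiple of $(\log N)^2$; we may take $K\ge1$. Since $2|X|\le X^2/K+K$, it follows that $M(2t)\le2e^K$ for $0\le t\le1$.

Apply Jensen's inequality under the probability measure $e^{tX}d\mathbb P/M(t)$, then use $M(t)\ge1$ and Cauchy–Schwarz:
$$\frac{\mathbb E[e^{tX}|R_t|]}{M(t)}\le\big(\mathbb E[e^{tX}|R_t|^K]\big)^{1/K}\le M(2t)^{1/(2K)}\|R_t\|_{2K}\le CKB .$$
Divide (8) by $M(t)$ and integrate over $[0,1]$. ∎

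### The Sine$_\beta$ process

Killip and Stoiciu [KS] proved that the point process $\{N\theta_j/2\pi\}$, with $\theta_j\in[-\pi,\pi)$, converges in law for the vague topology. The limit is the Sine$_\beta$ process $\Lambda$ of intensity one.

Fix $w\in C_c^3(\mathbb R)$ and $\ell\ge1$. Apply Theorem 1 to $w_L$ with $L=N/(2\pi\ell)$, and let $N\to\infty$. The variables $e^{X(w_L)}$ are uniformly integrable by (9), so
$$\Big|\log\mathbb E\exp\Big(\sum_{\lambda\in\Lambda}w(\lambda/\ell)-\ell\int_{\mathbb R}w\Big)-\beta^{-1}\|w\|_{H^{1/2}}^2\Big|\le\frac{C(\beta,w)}\ell .$$
Letting $\ell\to\infty$ recovers the central limit theorem for Sine$_\beta$ in [L], without the coupling used there. Related Laplace transform estimates for Sine$_\beta$ appear in [G] and [BSZ].
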